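\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\LL}{{\mathfrak L}}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hhat}{\widehat{\mathfrak h}}
\newcommand{\oLT}{\overline{LT}}
\newcommand{\tLT}{\widetilde{LT}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\ev}{\operatorname{ev}}

\title{A short proof of the classification of\\ integrable modules for Lie tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

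\begin{document}

\maketitle

\begin{abstract}
Eswara Rao and Sharma classified the irreducible integrable modules with non-trivial central action for the universal central extension of a centerless Lie torus. Up to a change of co-ordinates, they are the components of loop modules of highest weight modules for a finite direct sum of affine Lie algebras. We give a short and elementary proof of this theorem.
\end{abstract}

\section*{Introduction}

Extended affine Lie algebras are built from centerless Lie tori, much as affine Lie algebras are built from loop algebras \cite{N,Y}. A centerless Lie torus $LT$ that is finitely generated over its centroid is a multiloop algebra \cite{ABFP}, and its universal central extension $\oLT$ is known explicitly \cite{S}. Adjoining degree derivations $d_0,\dots,d_n$ gives a Lie algebra $\tLT$ whose center has basis $K_0,\dots,K_n$.

The irreducible integrable $\tLT$-modules with finite dimensional weight spaces on which this center acts non-trivially were classified by Eswara Rao and Sharma \cite{ES}. Their theorem extends work of Chari \cite{C} on affine algebras, of Eswara Rao \cite{E1} on toroidal algebras, and of Eswara Rao and Batra \cite{EB1} on twisted toroidal algebras. Khandai \cite{Kh} gave a second proof in the toroidal case, and Pal \cite{P} treated the modules on which the $K_i$ act trivially.

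Our purpose is to give a simpler proof of the theorem of \cite{ES}, which is stated below as Theorem \ref{main}. Besides the finite dimensional theory, we use only Kac's realization of affine Lie algebras and the basic properties of their highest weight modules. Of the axioms of a Lie torus we need just one, the simplicity of the degree zero subalgebra.

The earlier proofs have two expensive steps. The first is the existence of a highest weight. In \cite{ES} it is deduced from \cite{C} by constructing infinitely many affine submodules with a common weight, and in \cite{Kh} from a complete reducibility theorem for affine algebras. The second is the analysis of the infinite dimensional center of $\oLT$. This rests on the theory of Heisenberg modules in \cite{E1,E2}, which \cite{ES} follows, and on Garland's identities in \cite{Kh}.

We begin instead by bounding the degrees of the graded module with a direct $\mathfrak{sl}_2$ argument (Proposition \ref{bounded}). A bound of this kind was obtained for twisted full toroidal algebras in \cite[Theorem 5.3]{BE}, starting from the method of \cite{ES}. With the bound in hand, the center is dealt with by one commutator computation and one trace. A single spanning statement (Lemma \ref{span}) then shows that the annihilating ideal is co-finite, that it is radical, and that the highest weights are dominant. No induction on heights, auxiliary solvable algebra or case distinction between root systems is needed.

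The general plan, to pass to a non-graded module and return through a loop module, is that of \cite{E1,ES}, and the use of a Heisenberg subalgebra comes from \cite{E1,E2}. Lemmas \ref{ideal} and \ref{radical} condense ideas from \cite[\S\S3--4]{ES}; related arguments appear in \cite{BLL,EB2}. The choice of a minimal submodule in Section \ref{sec5} is taken from \cite[\S8]{ES}. The embedding into a loop module is used in \cite[\S8]{BE}; see \cite{EK} for the general theory.

Section \ref{sec1} fixes the notation. In Section \ref{sec2} we define a subquotient $\LL$ of $\tLT$ and its evaluation modules, and state the theorem. Section \ref{sec3} produces an $\LL$-module from an irreducible $\tLT$-module, Section \ref{sec4} identifies it as an evaluation module, and Section \ref{sec5} recovers the original module.

\section{Notation and preliminaries}\label{sec1}

The ground field is $\CC$. Fix $n\geq1$ and let $\epsilon_0,\dots,\epsilon_n$ be the standard basis of $\ZZ^{n+1}$. We write $k\in\ZZ^{n+1}$ as $(k_0,k')$ and identify $\ZZ^n$ with the subgroup $k_0=0$. Put $t^k=t_0^{k_0}\cdots t_n^{k_n}$ and $A_n=\CC[t_1^{\pm1},\dots,t_n^{\pm1}]$.

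\subsection{Lie tori}
Let $\fg$ be a finite dimensional simple Lie algebra with a non-degenerate invariant form $(\cdot|\cdot)$. Let $\Gamma\subseteq\ZZ^{n+1}$ be a subgroup of finite index, and let
\[
\fg=\bigoplus_{\bar k\in\ZZ^{n+1}/\Gamma}\fg(\bar k)
\]
be a grading such that \emph{$\fg(\bar0)$ is simple}. The multiloop algebra is $LT=\bigoplus_{k\in\ZZ^{n+1}}\fg(\bar k)t^k$.

The Lie tori of \cite{ES} are of this form. There the $\fg(\bar k)$ are the joint eigenspaces of commuting automorphisms $\sigma_0,\dots,\sigma_n$ of orders $m_0,\dots,m_n$, and $\Gamma=\bigoplus m_i\ZZ$. We allow any $\Gamma$ so that our class of algebras is closed under changes of co-ordinates. Put $\Gamma'=\Gamma\cap\ZZ^n$, and fix an integer $m>0$ with $m\ZZ^{n+1}\subseteq\Gamma$.

Write $K(k)=\sum_{i=0}^n k_iK_i$. Let $Z$ be spanned by symbols $t^rK_i$ $(r\in\Gamma,\ 0\le i\le n)$ subject to $t^rK(r)=0$. Then $\oLT=LT\oplus Z$ is the Lie algebra in which $Z$ is central and
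\begin{equation}\label{bracket}
[xt^k,yt^l]=[x,y]t^{k+l}+(x|y)\,t^{k+l}K(k).
\end{equation}
Here $(x|y)=0$ unless $k+l\in\Gamma$. This algebra is $\ZZ^{n+1}$-graded. We set $\tLT=\oLT\oplus\bigoplus_{i=0}^n\CC d_i$, where the $d_i$ commute and $[d_i,x]=k_ix$ for $x$ of degree $k$.

Fix a Cartan subalgebra $\fh(0)$ of $\fg(\bar0)$, and an $\mathfrak{sl}_2$-triple $(e,h,f)$ attached to a root of $\fg(\bar0)$, with $h\in\fh(0)$. Rescaling the form only rescales $Z$, so we assume $(e|f)=1$. Then $(h|h)=2$, and
\begin{equation}\label{triple}
(et^s,\ h+K(s),\ ft^{-s})\quad\text{is an $\mathfrak{sl}_2$-triple for every } s\in\Gamma.
\end{equation}

\subsection{Integrable modules}
A \emph{real root vector} is a homogeneous element of $\oLT$ of non-zero $\fh(0)$-weight.

\begin{defn}
An $\tLT$-module is \emph{integrable} if it is a direct sum of finite dimensional weight spaces for $\fh(0)\oplus\bigoplus\CC K_i\oplus\bigoplus\CC d_i$, and every real root vector acts locally nilpotently.
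\end{defn}

Let $V$ be irreducible and integrable. Each $K_i$ acts by a scalar $C_i$. There is $b\in\CC^{n+1}$ such that $V=\bigoplus_{k\in\ZZ^{n+1}}V_k$, with $d_i$ acting on $V_k$ by $b_i+k_i$. Submodules for $\tLT$ are the same as graded submodules for $\oLT$.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(1)] Every $x\in\oLT$ of non-zero $\fh(0)$-weight, homogeneous or not, is locally nilpotent on $V$.
\item[(2)] Each $V_k$ is finite dimensional.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $x$ as a finite sum of real root vectors of the same weight $\alpha$. Since $p\alpha$ is not a weight of $\fg$ for large $p$, they generate a finite dimensional subalgebra, and it has a basis of real root vectors. By the PBW theorem this subalgebra acts locally finitely. For a weight vector $v$ the vectors $x^pv$ have distinct weights, so almost all of them vanish.

(2) As a $\fg(\bar0)$-module, $V_k$ is a direct sum of finite dimensional irreducible modules. Each summand has a zero or minuscule weight. There are finitely many such weights, and each has finite multiplicity in $V_k$.
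\end{proof}

\subsection{Change of co-ordinates}\label{coord}
Let $B\in GL(n+1,\ZZ)$. The maps $xt^k\mapsto xt^{Bk}$ and $t^rK(k)\mapsto t^{Br}K(Bk)$, with the contragredient map on the $d_i$, carry $\tLT$ isomorphically onto the algebra defined by $B\Gamma$ and the relabelled grading of $\fg$. We call this a \emph{change of co-ordinates}.

Suppose that some $C_i$ is non-zero. By \eqref{triple}, both $h$ and $h+K(s)$ have integer eigenvalues on $V$ for $s\in\Gamma$. Hence $k\mapsto\sum k_iC_i$ is a non-zero homomorphism $\ZZ^{n+1}\to\QQ$. Its image is cyclic, so after a change of co-ordinates
\begin{equation}\label{level}
C_0>0,\qquad C_1=\dots=C_n=0.
\end{equation}

\section{A subquotient of $\tLT$ and its evaluation modules}\label{sec2}

\subsection{}\label{affine}
For $j\in\ZZ$ let $\fg_j=\sum_{k_0=j}\fg(\bar k)$. These spaces grade $\fg$ by the finite cyclic group $\ZZ^{n+1}/(\Gamma+\ZZ^n)$. So they are the eigenspaces of an automorphism of finite order, which is $\sigma_0$ in the co-ordinates of \cite{ES}. Let
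\[
\hg=\bigoplus_{j\in\ZZ}\fg_jt_0^j\oplus\CC K,\qquad
[xt_0^i,yt_0^j]=[x,y]t_0^{i+j}+i\delta_{i+j,0}(x|y)K,
\]
with $K$ central, graded by the power of $t_0$. The algebra $\fg_0$ is reductive. Choose in it a Cartan subalgebra $\fh_0\supseteq\fh(0)$ and a Borel subalgebra $\fb_0\supseteq\fh_0$, and put $\hhat=\fh_0\oplus\CC K$. We use the following standard facts from \cite[\S\S8.3, 8.5, 9.3, 9.10, 10.1]{K}.

\begin{enumerate}
\item[(a)] $\hg$ is the derived algebra of the affine Lie algebra $\hg\oplus\CC d_0$. The positive root spaces are those of $\fb_0$ and those of positive degree. Imaginary roots vanish on $\hhat$, and $K$ is a positive multiple of the canonical central element.
\item[(b)] For $\lambda\in\hhat^*$ there is an irreducible highest weight $\hg$-module $L(\lambda)$, and its endomorphisms are scalars. We grade it with the highest weight vector in degree $0$.
\item[(c)] The root spaces of all real roots of $\hg$ act locally nilpotently on $L(\lambda)$ if and only if $\lambda$ is dominant integral. In that case $\lambda(K)>0$ unless $\lambda=0$.
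\end{enumerate}

Let $\lambda$ be dominant integral. Then $L(\lambda)_0$ is a finite dimensional $\fg_0$-module, so every graded component of $L(\lambda)$ is finite dimensional by PBW. A root that does not vanish on $\fh(0)$ is real. The proof of Lemma \ref{basic}(1) therefore shows that every element of $\hg$ of non-zero $\fh(0)$-weight is locally nilpotent on $L(\lambda)$.

\subsection{}
Let $R\subseteq A_n$ be the span of the $t^r$ with $r\in\Gamma'$, and define
\[
\LL=\bigoplus_{k\in\ZZ^{n+1}}\fg(\bar k)t^k\ \oplus\ RK\ \subseteq\ \hg\otimes A_n .
\]
This is a Lie algebra over $R$. We grade it by the power of $t_0$ and write $\LL=\bigoplus_j\LL_j$. There is a surjective homomorphism $\Phi:\oLT\to\LL$ that is the identity on $LT$, sends $t^rK_0$ to $t^rK$ for $r\in\Gamma'$, and kills all other $t^rK_i$.

An $R$-basis of $\LL$ consists of $K$ and the elements $xt^k$, where $k$ runs over representatives of $\ZZ^{n+1}/\Gamma'$ and $x$ over a basis of $\fg(\bar k)$. In particular each $\LL_j$ has finite rank over $R$.

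For $a\in(\CC^\times)^n$ let $\ev_a:\LL\to\hg$ be evaluation of $(t_1,\dots,t_n)$ at $a$, and let $\fm_a=\{g\in R\mid g(a)=0\}$. Characters of $\Gamma'$ extend to $\ZZ^n$, so every maximal ideal of $R$ is some $\fm_a$. The map $\ev_a$ sends the above $R$-basis to a basis of $\hg$, and so identifies $\LL/\fm_a\LL$ with $\hg$. Suppose that $\fm_{a_1},\dots,\fm_{a_N}$ are distinct. By the Chinese remainder theorem, $(\ev_{a_1},\dots,\ev_{a_N})$ induces an isomorphism
\begin{equation}\label{crt}
\LL/(\fm_{a_1}\cap\dots\cap\fm_{a_N})\LL\ \cong\ \hg^{\,\oplus N}.
\end{equation}

\subsection{}
\begin{defn}
An \emph{evaluation module} is a graded $\LL$-module
\[
M=L(\lambda_1)\otimes\dots\otimes L(\lambda_N),\qquad N\geq1,
\]
where the $\lambda_i$ are non-zero dominant integral weights, $\LL$ acts on the $i$-th factor through $\ev_{a_i}$, and the ideals $\fm_{a_i}$ are distinct.
\end{defn}

By (b) and \eqref{crt}, $M$ is irreducible. We have $M=\bigoplus_{j\le0}M_j$ with $\dim M_j<\infty$. For $b\in\CC^{n+1}$ the \emph{loop module} $\tM(b)$ is the space $M\otimes A_n$ with the $\tLT$-action
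\[
x\,(u\otimes t^{k'})=\Phi(x)u\otimes t^{k'+l'},\qquad
d_i\,(u\otimes t^{k'})=(b_i+k_i)\,u\otimes t^{k'},
\]
for $x\in\oLT$ of degree $l$, $u\in M_{k_0}$ and $0\le i\le n$. Two $\tLT$-modules are \emph{isomorphic up to a grade shift} if they become isomorphic after constants are added to the actions of the $d_i$ on one of them.

\begin{thm}[Eswara Rao--Sharma]\label{main}
\
\begin{enumerate}
\item[(1)] For every evaluation module $M$ and every $b\in\CC^{n+1}$, the module $\tM(b)$ is integrable, and $K_0$ acts on it by a positive scalar. It is a direct sum of finitely many irreducible submodules, all isomorphic up to a grade shift.
\item[(2)] Let $V$ be an irreducible integrable $\tLT$-module on which some $K_i$ acts non-trivially. After a change of co-ordinates, $V$ is isomorphic to an irreducible component of some $\tM(b)$.
\end{enumerate}
\end{thm}

The proof occupies the rest of the paper.

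\section{Reduction to a non-graded module}\label{sec3}

In this section $V$ is an irreducible integrable $\tLT$-module satisfying \eqref{level}, and $S=\{k\in\ZZ^{n+1}\mid V_k\neq0\}$.

\begin{prop}\label{bounded}
The co-ordinate $k_0$ is bounded above on $S$.
\end{prop}

\begin{proof}
We first claim that, for $k\in S$, $s\in\Gamma$ and an integer $p$ with $1\le p\le C_0s_0$,
\begin{equation}\label{descend}
\text{$h$ has an eigenvalue $\le 1-2p$ on $V_{k-ps}$.}
\end{equation}
Indeed, $V_k$ is a non-zero finite dimensional module for $(e,h,f)$, so it contains $v\neq0$ with $hv=0$ or $hv=v$. The eigenvalue of $h+K(s)$ on $v$ is at least $C_0s_0\geq p$. By $\mathfrak{sl}_2$-theory for the triple \eqref{triple}, $(ft^{-s})^pv\neq0$. This vector proves the claim.

Suppose that $k_0$ is unbounded above on $S$. Then it is unbounded above on $S\cap(r+\Gamma)$ for some $r$. Given $l\in r+\Gamma$, choose $k\in S\cap(r+\Gamma)$ with $C_0(k_0-l_0)\geq1$. The claim with $p=1$ and $s=k-l$ gives $l\in S$. Thus $r+\Gamma\subseteq S$.

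Now let $p\ge1$ be arbitrary, and choose $s\in\Gamma$ with $C_0s_0\geq p$. The claim with $k=r+ps$ shows that $h$ has an eigenvalue $\le1-2p$ on $V_r$. This cannot hold for all $p$, since $\dim V_r<\infty$.
\end{proof}

If $z\in Z$ is homogeneous of degree $r$, its kernel and image in $V$ are submodules. So $z$ is either zero or bijective on $V$. In the second case $S+r=S$, and Proposition \ref{bounded} forces $r_0=0$. Hence
\begin{equation}\label{zzero}
t^rK_i\text{ acts as zero on $V$ whenever } r_0\neq0.
\end{equation}

\begin{lem}\label{central}
For each $i=1,\dots,n$ there is $z_i\in Z$, of degree $l_i\epsilon_i$ with $l_i\neq0$, that is bijective on $V$.
\end{lem}

\begin{proof}
Suppose that for some $i$ all elements of $Z$ of such degrees act as zero. For $j\in\ZZ$ put $P_j=h\,t_0^mt_i^{mj}$ and $Q_j=h\,t_0^{-m}t_i^{-mj}$. Then
\[
[P_j,Q_l]=2m\,t_i^{m(j-l)}(K_0+jK_i)
\]
acts on $V$ as $2mC_0\delta_{jl}$. Choose $k\in S$ with $k_0$ maximal, and $0\ne v\in V_k$. Every $P_j$ kills $v$, so
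\[
P_{-l}P_l\,Q_jQ_{-j}\,v=(2mC_0)^2\delta_{jl}\,v\qquad(j,l\geq1).
\]
The vectors $Q_jQ_{-j}v$, $j\ge1$, are therefore linearly independent. But they all lie in the finite dimensional space $V_{k-2m\epsilon_0}$.
\end{proof}

\begin{prop}\label{quotient}
There are a graded $\LL$-module $M=\bigoplus_{j\le0}M_j$ and a surjective $\oLT$-map $\pi:V\to M$ such that:
\begin{enumerate}
\item[(i)] $M_0\neq0$, each $M_j$ is finite dimensional, and $M$ has no graded submodules other than $0$ and $M$;
\item[(ii)] $K$ acts by a positive scalar, and every element of $\LL$ of non-zero $\fh(0)$-weight is locally nilpotent on $M$.
\end{enumerate}
After adding an integer to $b_0$, we have $\pi(V_k)\subseteq M_{k_0}$ for all $k$.
\end{prop}

\begin{proof}
Let $V'$ be the sum of the $V_k$ with $0\le k_i<|l_i|$ for $i=1,\dots,n$. The $z_i$ are commuting bijections of degrees $l_i\epsilon_i$, so $V\cong\CC[z_1^{\pm1},\dots,z_n^{\pm1}]\otimes V'$. Hence the $\oLT$-module
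\[
\overline V=V\Big/\sum_{i=1}^n(z_i-1)V
\]
is isomorphic to $V'$ as a space graded by $k_0$. It is non-zero, its components are finite dimensional, and its degrees are bounded above. Like $V$, it is generated by one homogeneous vector, so it has a maximal proper graded submodule. Let $M$ be the quotient, and shift the degrees so that its top degree is $0$. Then (i) holds for $M$ as an $\oLT$-module.

The kernel of $\Phi$ is spanned by the elements in \eqref{zzero} and the elements
\[
t^rK(s)=\tfrac12\,[ht^s,\,ht^{r-s}],\qquad r,s\in\Gamma'.
\]
Such an element is central and preserves each $M_j$, so it acts on $M$ by a scalar, by Schur's lemma. On $M_0$ it is a commutator of two operators, so it has trace zero, and the scalar is zero. Thus $M$ is an $\LL$-module. Finally (ii) follows from \eqref{level} and Lemma \ref{basic}(1).
\end{proof}

\section{Integrable modules for $\LL$}\label{sec4}

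\begin{thm}\label{nongraded}
A graded $\LL$-module $M=\bigoplus_{j\le0}M_j$ satisfying (i) and (ii) of Proposition \ref{quotient} is isomorphic to an evaluation module.
\end{thm}

We fix such a module $M$ and prove three lemmas. By PBW, $M_0$ is an irreducible $\LL_0$-module and $M=U(\LL_{<0})M_0$.

\begin{lem}\label{span}
$\LL_0$ is spanned by brackets $[x,y]$ such that $x\in\LL_j$ and $y\in\LL_{-j}$ for some $j>0$, and $y$ has non-zero $\fh(0)$-weight.
\end{lem}

\begin{proof}
Let $\fg^\times$ be the sum of the non-zero $\fh(0)$-weight spaces of $\fg$. The space $[\fg,\fg^\times]$ is non-zero, and it is stable under $\fg^\times$ and under the centralizer of $\fh(0)$. So it is an ideal, and equals $\fg$. Hence $\fg(\bar k)$ is spanned by brackets $[u,w]$ with $u\in\fg(\bar k+\bar l)$ and $w\in\fg(-\bar l)$, where $w$ has non-zero weight. We may choose the representative $l$ with $l_0>0$. For $k_0=0$ we then have
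\[
[ut^{k+l},wt^{-l}]\equiv[u,w]t^k \pmod{RK}.
\]
It remains to note that $[et_0^{2m}t^r,ft_0^{-2m}]-[et_0^{m}t^r,ft_0^{-m}]=m\,t^rK$ for $r\in\Gamma'$.
\end{proof}

\begin{lem}\label{ideal}
Let $\fa$ be a graded ideal of $\LL$. If $\fa_0$ kills a non-zero vector of $M_0$, then $\fa M=0$.
\end{lem}

\begin{proof}
The vectors of $M_0$ killed by $\fa_0$ form an $\LL_0$-submodule, so $\fa_0M_0=0$. Therefore $\fa M\subseteq U(\LL_{<0})\,\fa M_0\subseteq\bigoplus_{j<0}M_j$. Thus $\fa M$ is a proper graded submodule, and it is zero.
\end{proof}

\begin{lem}\label{radical}
The ideal $I=\{g\in R\mid (g\LL)M=0\}$ is co-finite and radical.
\end{lem}

\begin{proof}
Since $\LL_0$ has finite rank, finitely many brackets $[x_i,y_i]$ as in Lemma \ref{span} generate it over $R$. The subspace
\[
J=\{g\in R\mid (gy_i)M_0=0\text{ for all }i\}
\]
has finite codimension, because the $M_j$ are finite dimensional. For $g\in J$ and $g'\in R$, both $g'x_i$ and $gy_i$ kill $M_0$. Hence so does $gg'[x_i,y_i]=[g'x_i,gy_i]$. Thus $(g\LL_0)M_0=0$, and $g\in I$ by Lemma \ref{ideal}. So $I\supseteq J$ is co-finite.

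Now suppose $g^2\in I$. Then $g\LL$ acts on $M$ by commuting operators. Take $x,y$ as in Lemma \ref{span}, and put $Y=gy$ and $H=[x,Y]=g[x,y]$. For $v\in M_0$ we have $xv=0$, and $H$ commutes with $Y$ on $M$. So $xY^pv=pY^{p-1}Hv$. As $Hv\in M_0$, induction gives
\[
x^pY^pv=p!\,H^pv .
\]
Since $Y$ is locally nilpotent, $H$ is nilpotent on $M_0$. These elements $H$ span $g\LL_0$, and they commute on $M_0$, so they kill a common non-zero vector. By Lemma \ref{ideal}, $g\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nongraded}]
As $K$ acts non-trivially, $I\neq R$. By Lemma \ref{radical}, $I$ is an intersection of distinct maximal ideals $\fm_{a_1},\dots,\fm_{a_N}$. By \eqref{crt}, $M$ is a module for $\hg^{\,\oplus N}$.

By Lie's theorem, $M_0$ contains a common eigenvector for $(\fb_0\oplus\CC K)^{\oplus N}$. It is a highest weight vector, of weight $(\lambda_1,\dots,\lambda_N)$ say. So $M$ is the quotient of the corresponding Verma module by its unique maximal graded submodule. The same is true of the irreducible module $L(\lambda_1)\otimes\dots\otimes L(\lambda_N)$, so the two are isomorphic.

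It remains to show that each $\lambda_i$ is dominant integral; the trivial factors can then be omitted. By \S\ref{affine}(c), we must show that the root space $\hg_\gamma$ of each real root $\gamma$ is locally nilpotent on $L(\lambda_i)$. If $\gamma|_{\fh(0)}\neq0$, this follows from (ii) and \eqref{crt}.

Let $\gamma|_{\fh(0)}=0$. Apply $\ev_{a_i}$ to Lemma \ref{span}, decompose into root vectors, and project to $\hhat$. This shows that $\hhat$ is spanned by the coroots $\beta^\vee$ of roots with $\beta|_{\fh(0)}\neq0$. Since $\gamma$ is non-zero on $\hhat$, one of these has $\gamma(\beta^\vee)\neq0$. Then the root $\gamma'=\gamma-\gamma(\beta^\vee)\beta$ does not vanish on $\fh(0)$. So $\hg_{\gamma'}$ and $\hg_{\pm\beta}$ are locally nilpotent on $L(\lambda_i)$. Choose $e_{\pm\beta}\in\hg_{\pm\beta}$ with $[e_\beta,e_{-\beta}]=\beta^\vee$. The operator $\exp(e_\beta)\exp(-e_{-\beta})\exp(e_\beta)$ on $L(\lambda_i)$ conjugates the action of $\hg_{\gamma'}$ to that of $\hg_\gamma$. Hence $\hg_\gamma$ is locally nilpotent too.
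\end{proof}

\section{Return to the graded module}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Each weight space of $\tM=\tM(b)$ lies in some $M_j\otimes t^{k}$, so is finite dimensional. Real root vectors are locally nilpotent by the end of \S\ref{affine}. For $r\in\Gamma'$ the element $t^rK_0$ acts as multiplication by $\varphi(r)t^r$, where
\[
\varphi(r)=\sum_{i=1}^N\lambda_i(K)\,a_i^{\,r}.
\]
In particular $K_0$ acts by $\varphi(0)>0$.

The sequence $p\mapsto\varphi(pr)$ satisfies the linear recurrence with characteristic polynomial $\prod_i(X-a_i^r)$, whose constant term is non-zero. So $\varphi(pr)\neq0$ for some $p$ with $1\le p\le N$. Multiplication by $t^{pr}$, and hence by $t^{N!\,r}$, then preserves every submodule of $\tM$. Put $l=N!\,m$. Taking $r=\pm m\epsilon_i$, we get
\begin{equation}\label{period}
t_i^{\,l}\,W=W\qquad\text{for every submodule $W$ and } 1\le i\le n.
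\end{equation}

Let $\rho:\tM\to M$ be the $\oLT$-map $u\otimes t^k\mapsto u$. A non-zero submodule $W$ is graded, so $\rho(W)\neq0$, and hence $\rho(W)=M$. Thus $W$ meets some $M_0\otimes t^k$ non-trivially. By \eqref{period} it has non-zero intersection with the finite dimensional space
\[
F=\bigoplus_{0\le k_1,\dots,k_n<l}M_0\otimes t^k .
\]
Choose $W\neq0$ with $\dim(W\cap F)$ least, and replace it by the submodule generated by $W\cap F$. Every non-zero submodule of $W$ contains $W\cap F$, so $W$ is irreducible.

The spaces $t^kW$, $k\in\ZZ^n$, are irreducible submodules isomorphic to $W$ up to a grade shift. There are finitely many of them, by \eqref{period}. Their sum is $\tM$, because $W$ is graded and $\rho(W)=M$. So $\tM$ is the direct sum of some of them.

(2) By \S\ref{coord} we may assume \eqref{level}. Take $\pi:V\to M$ as in Proposition \ref{quotient}. By Theorem \ref{nongraded}, $M$ is an evaluation module. The map
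\[
V\longrightarrow\tM(b),\qquad v\longmapsto\pi(v)\otimes t^{k'}\quad(v\in V_k),
\]
is a non-zero homomorphism of $\tLT$-modules. Since $V$ is irreducible, it is injective. By (1), $V$ is isomorphic to a component of $\tM(b)$.
\end{proof}

\noindent{\bf Remark.} The argument also gives the non-graded classification in \cite[\S\S4--6]{ES}. Let $M$ be an irreducible integrable module for $\LL\oplus\CC d_0$, with finite dimensional weight spaces for $\fh(0)\oplus\CC K\oplus\CC d_0$, on which $K$ acts by a positive scalar. Lemma \ref{basic} and Proposition \ref{bounded} hold for $M$ with the same proofs, with $\ZZ$ and $m\ZZ$ in place of $\ZZ^{n+1}$ and $\Gamma$. So Theorem \ref{nongraded} applies, and $M$ is an evaluation module up to a grade shift.

\end{document}
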